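\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{rmk}{\bf Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\R}{{\bf R}}
\newcommand{\E}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{An Extremal Property of the Brownian Motion Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Gao--Vitale formula for the intrinsic volumes of the Brownian motion body is the equality case of a sharp inequality, valid for the convex hull of every $\frac12$-H\"older curve in Hilbert space. The proof rests on an extension of the Sudakov--Fernique inequality to all intrinsic volumes. Among sample continuous Gaussian processes, those with the same extremal property are shown to be exactly the Gaussian free fields. In particular, fractional Brownian motion has it if and only if its index is at most $\frac12$.
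\end{abstract}

\section{Introduction}
Intrinsic volumes do not depend on the dimension of the ambient space, and so they extend to convex sets in an infinite-dimensional Hilbert space $H$. One takes $V_k(K)$ to be the supremum of $V_k$ over the finite-dimensional convex bodies in $K$ (\cite{che}, \cite{sud}). For any non-empty $Y\subset H$, we write $V_k[Y]$ for the $k$-th intrinsic volume of the closed convex hull of $Y$.

A basic example comes from the crinkled arc $B(t)={\bf 1}_{[0,t]}\in L_2[0,1]$, $0\le t\le1$, which satisfies $\|B(t)-B(s)\|=\sqrt{|t-s|}$. Its closed convex hull is the {\it Brownian motion body} $K_B$. Gao and Vitale \cite{gv} proved that
\begin{equation}\label{GV}
V_k(K_B)=\omega_k/k!\,,\qquad k=1,2,\ldots,
\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$. Exact formulas have since been found for the Brownian bridge \cite{gao}, for Lipschitz balls \cite{kz}, and for mixed volumes of independent random hulls \cite{bz}. Here we strengthen (\ref{GV}) to an inequality of isoperimetric type:

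\begin{theorem}\label{main}
Let $x:[0,1]\to H$ satisfy $\|x(t)-x(s)\|\le\sqrt{|t-s|}$ for all $s,t$, and let $K$ be the closed convex hull of its range. Then
$$V_k(K)\le\omega_k/k!\,,\qquad k=1,2,\ldots.$$
For any given $k$, equality holds if and only if $\|x(t)-x(s)\|=\sqrt{|t-s|}$ for all $s,t$.
\end{theorem}

\begin{remark}
Tsirelson's formula \cite{tsi} gives the following reading. Let the coordinates of a path in $\R^k$ be independent copies of a continuous centered Gaussian process on $[0,1]$ with $\E(X_t-X_s)^2\le|t-s|$. Then the mean volume of its convex hull is at most $\omega_k^2/(2\pi)^{k/2}$, the value for Brownian motion (\cite{eld}, \cite{kz}), and only Brownian increments attain this bound.
\end{remark}

For $k=1$, the inequality in Theorem 1 is a case of the Sudakov--Fernique inequality, which says that $V_1[\psi(Y)]\le V_1[Y]$ for every {\it contraction} (1-Lipschitz map) $\psi:Y\to H$ (\cite{sud}; see also \cite{ale}). That statement fails for $k\ge2$, as one sees by bending a segment. Our second result determines when it survives.

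Call $Y$ {\it non-obtuse} if each finite subset of $Y$ is the vertex set of a non-degenerate simplex with no obtuse dihedral angle. In probabilistic terms, the increments of the associated Gaussian process on each finite set are those of the Gaussian free field of an electrical network. Put $m_k=(k+1)V_{k+1}/V_k$, with $0/0=0$. For a body with $V_1<\infty$, the condition $m_k\to0$ is equivalent to sample continuity of the process \cite{vit}.

\begin{theorem}\label{char}
Let $Y\subset H$ satisfy $V_1[Y]<\infty$.

{\rm(a)} If $Y$ is non-obtuse, then $V_k[\psi(Y)]\le V_k[Y]$ for every contraction $\psi$ and every $k\ge1$. If $Y$ has more than $k$ points, equality holds only when $\psi$ preserves all distances.

{\rm(b)} If $Y$ is not non-obtuse and $m_k[Y]\to0$, then there is a contraction $\psi$ such that $V_k[\psi(Y)]>V_k[Y]$ for some $k$. If $Y$ is infinite-dimensional, a single $\psi$ serves for all large $k$.
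\end{theorem}

For $0<\alpha<1$, let $B_\alpha:[0,1]\to H$ satisfy $\|B_\alpha(t)-B_\alpha(s)\|=|t-s|^\alpha$. This is the curve of fractional Brownian motion.

\begin{corollary}\label{fbm}
Consider the curves $x:[0,1]\to H$ with $\|x(t)-x(s)\|\le|t-s|^\alpha$. If $\alpha\le\frac12$, then for every $k\ge1$ the curve $B_\alpha$ is, up to isometry, the unique one whose closed convex hull has the largest $V_k$. If $\alpha>\frac12$, then one of these curves has a strictly larger $V_k$ than $B_\alpha$ for all large $k$.
\end{corollary}

The inequalities all come from the next result, which assumes nothing about $Y$ and reduces to the Sudakov--Fernique inequality when $k=1$.

\begin{theorem}\label{comp}
Let $Y\subset H$, $\psi:Y\to H$, and $k\ge1$. Suppose that on each set $J\subset Y$ of at most $k+1$ points, $\psi$ agrees with an affine map of the affine hull of $J$ whose linear part $A_J$ satisfies $\tr(A_J^*A_J)\le k$. Then $V_k[\psi(Y)]\le V_k[Y]$.
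\end{theorem}

The closest earlier comparisons known to us are the following. Paouris and Pivovarov \cite{pp} showed that {\it linear} contractions do not increase any $V_k$, which is another case of Theorem 3. Mourtada \cite{mou} showed that arbitrary contractions do not increase the Wills functional. His result concerns the image set itself, which need not be convex, and does not compare the individual $V_k$ of the hulls. The entropy methods of \cite{mou} and \cite{dgz2} give the order of growth of $\log\sum_kV_kr^k$, but not sharp bounds for its terms.

The next section collects some facts and looks at low dimensions. Section 3 proves Theorem 3 and shows that the trace in it cannot be replaced by a determinant. Sections 4 and 5 treat the case of equality and the converse in Theorem 2. Section 6 deduces Theorem 1 and Corollary 1, and ends with a conjecture.

\section{Preliminary Comments and Low Dimensions}
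General background is in \cite{sch}. For a polytope $P\subset\R^N$,
\begin{equation}\label{faces}
V_k(P)=\sum_F|F|\,\gamma_F .
\end{equation}
Here $F$ runs over the $k$-faces, $|F|$ is the $k$-volume, and $\gamma_F$ is the standard Gaussian measure of the normal cone $N(F,P)$ in the subspace orthogonal to $F$. We write $\Pi_F$ for the orthogonal projection onto the linear subspace parallel to $F$.

For arbitrary $Y$,
\begin{equation}\label{finite}
V_k[Y]=\sup\{V_k[S]:S\subset Y\mbox{ finite}\}.
\end{equation}
Indeed, a finite-dimensional body in the closed hull can be approximated by inscribed polytopes. The vertices of such a polytope can be moved slightly so as to lie in $\conv Y$, and $V_k$ of the hull of a fixed number of points is continuous in their Gram matrix.

We use two further facts. First, by Sudakov \cite{sud}, $V_1(P)=\sqrt{2\pi}\,\E\max_{z\in P}\ip{\xi}{z}$ for a standard Gaussian vector $\xi$, and a set with $V_1[Y]<\infty$ is totally bounded. Second, if $V_1<\infty$, then all $V_k$ are finite and $V_1=m_0\ge m_1\ge\cdots$ (\cite{che}, \cite{mcm}). Hence
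\begin{equation}\label{mk}
m_k^{k+1}\le m_0m_1\cdots m_k=(k+1)!\,V_{k+1}.
\end{equation}

Now let $S=\{y_0,\ldots,y_n\}$ be affinely independent. Let ${\bf n}_i$ be the gradient, within the affine hull of $S$, of the $i$-th barycentric coordinate, and put $c_{ij}=-\ip{{\bf n}_i}{{\bf n}_j}$. The ${\bf n}_i$ are inner normals to the facets, so the simplex has no obtuse dihedral angle exactly when $c_{ij}\ge0$ for all $i\ne j$. Among the affine functions on $H$ with values $f_i$ at $y_i$, the shortest gradient is $\sum f_i{\bf n}_i$. Since $\sum{\bf n}_i=0$,
\begin{equation}\label{energy}
\Big\|\sum_if_i{\bf n}_i\Big\|^2=\sum_{i<j}c_{ij}(f_i-f_j)^2 .
\end{equation}
This is Fiedler's correspondence between simplices and networks with conductances $c_{ij}$ \cite{fie}.

For $f:Y\to\R$, let $\|f\|_Y$ be the least $c\le\infty$ such that, on each finite subset of $Y$, $f$ agrees with an affine function whose gradient has length at most $c$. The following is a form of the familiar Markov property of Dirichlet forms.

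\begin{proposition}\label{markov}
$Y$ is non-obtuse if and only if $\|\varphi(\ip h\cdot)\|_Y\le\|h\|$ for every $h\in H$ and every 1-Lipschitz $\varphi:\R\to\R$.
\end{proposition}

\pf If all $c_{ij}\ge0$, composing with $\varphi$ cannot increase (\ref{energy}). Conversely, assume the condition, let $S\subset Y$ be finite, and choose $h$ separating its points. Every function on $S$ is a multiple of some $\varphi(\ip h\cdot)$ and is therefore affine. So $S$ is affinely independent. Let $f$ be $1$ at $y_i$, $-1$ at $y_j$, and $0$ on the rest of $S$. Passing from $f$ to $|f|$ changes (\ref{energy}) by $-4c_{ij}$, so $c_{ij}\ge0$. \done

Two small cases indicate how the general argument will go.

\bigskip
\noindent$\bf n=2$
\bigskip

By Heron's formula, the derivative of the area of a triangle with respect to the square of one side is $\frac14\cot\beta$, where $\beta$ is the opposite angle. Thus shortening the side opposite an obtuse angle increases $V_2$.

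\bigskip
\noindent$\bf n=3$
\bigskip

Suppose $\|x_i-x_j\|^2\le|i-j|$ for $0\le i,j\le3$. Hadamard's inequality, applied to the tetrahedron and to its facets, gives $V_3\le1/6$ and $V_2\le(1+\sqrt2)/2$. These are the values for the orthoscheme with orthonormal steps. The argument works because the weights in (\ref{faces}) are the constants $1$ and $\frac12$. For $V_1$ the weights depend on the shape, but Schl\"afli's formula says that their variation contributes nothing to first order. We need this in every codimension.

\section{General Dimension}
For simplices, the following identity is of the Schl\"afli--Regge type studied by Cheeger, M\"uller and Schrader \cite{cms}; see also \cite{ale}. We derive it from Hadwiger's integral for the Wills functional \cite{had}.

\begin{proposition}\label{var}
Let $P\subset\R^N$ be a polytope and $A_\theta$ a continuously differentiable family of invertible linear maps. Then
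$$\frac d{d\theta}V_k(A_\theta P)=\sum_F\gamma_{A_\theta F}\,\frac d{d\theta}|A_\theta F|,$$
where $F$ runs over the $k$-faces of $P$.
\end{proposition}

\pf We may assume that $A_\theta$ is the identity at the value of $\theta$ in question, with derivative $T$ there. The derivative of $|A_\theta F|$ is then $|F|\tr(T\Pi_F)$.

Let $p(z)$ be the point of $P$ nearest to $z$, and put $w(z)=e^{-\pi\|z-p(z)\|^2}$. The map $p$ is bounded and Lipschitz, and $\nabla w=-2\pi(z-p)w$. The regions $F+N(F,P)$, over faces of all dimensions, tile $\R^N$. Inside such a region the derivative of $p$ is $\Pi_F$, and the integral of $w$ over it is $|F|\gamma_F$. Thus $W(P):=\sum_jV_j(P)=\int w$.

The squared distance from $z$ to $A_\theta P$ is $\min_{q\in P}\|z-A_\theta q\|^2$. The minimizer is unique, so the derivative in $\theta$ is $-2\ip{z-p}{Tp}$. The Gaussian decay of $w$ allows us to differentiate under the integral and to integrate by parts:
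\begin{eqnarray*}
\frac d{d\theta}W(A_\theta P)&=&2\pi\int\ip{z-p}{Tp}\,w\;=\;-\int\ip{\nabla w}{Tp}\\
&=&\int w\,{\rm div}(Tp)\;=\;\sum_j\sum_{\dim F=j}\gamma_F|F|\tr(T\Pi_F).
\end{eqnarray*}
Apply this to $rP$ for all $r>0$. Since $W(rA_\theta P)=\sum_{j\le N}r^jV_j(A_\theta P)$, each coefficient is differentiable, and comparing the coefficients of $r^k$ finishes the proof. \done

\noindent{\bf Proof of Theorem 3.} By (\ref{finite}), it is enough to treat a finite $S\subset Y$. For $0\le\theta\le1$, use the customary interpolation
$$z_\theta(y)=\big(\sqrt{1-\theta}\,y,\ \sqrt\theta\,\psi(y)\big),\qquad P_\theta=\conv z_\theta(S),$$
in $\R^N={\rm span}\,S\oplus{\rm span}\,\psi(S)$. For $0<\theta<1$ these polytopes are invertible linear images of one another, so Proposition \ref{var} applies.

A $k$-face $F_\theta$ contains $k+1$ affinely independent points $z_\theta(y)$, $y\in J$. Since $\psi$ is affine on $J$, the set $J$ is itself affinely independent. Let $\lambda_1,\ldots,\lambda_k\ge0$ be the eigenvalues of $A_J^*A_J$. The ratio of $|F_\theta|$ to the volume of $\conv z_\theta(J)$ does not depend on $\theta$, so $|F_\theta|$ is a constant multiple of $\prod_j(1-\theta+\theta\lambda_j)^{1/2}$. Therefore
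\begin{equation}\label{rho}
\rho_J(\theta):=-\frac d{d\theta}\log|F_\theta|=\frac12\sum_{j=1}^k\frac{1-\lambda_j}{1-\theta+\theta\lambda_j}.
\end{equation}
The derivative of each summand is its own square. So $\rho_J$ is non-decreasing on $[0,1)$, and strictly increasing unless all $\lambda_j=1$. (This is the log-concavity of volume in the squared edge lengths; cf.\ \cite{riv}.) By hypothesis $\rho_J(0)=\frac12(k-\sum\lambda_j)\ge0$. Hence
\begin{equation}\label{deriv}
-\frac d{d\theta}V_k(P_\theta)=\sum_F\gamma_{F_\theta}|F_\theta|\,\rho_J(\theta)\ge0,\qquad0<\theta<1,
\end{equation}
and every term is non-negative. By continuity at the endpoints, $V_k[\psi(S)]=V_k(P_1)\le V_k(P_0)=V_k[S]$. \done

The inequality in Theorem 2(a) now follows. Let $Y$ be non-obtuse, let $\psi$ be a contraction, and let $J=\{y_0,\ldots,y_n\}\subset Y$ with $n\le k$. Apply (\ref{energy}) to each coordinate of $\psi$, and then to each coordinate of the identity map. This gives
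$$\tr(A_J^*A_J)=\sum_{i<j}c_{ij}\|\psi(y_i)-\psi(y_j)\|^2\le\sum_{i<j}c_{ij}\|y_i-y_j\|^2=n\le k,$$
so Theorem 3 applies.

\begin{remark}
One might hope that in Theorem 3 it suffices for $\psi$ not to increase the volume of any $k$-simplex. This is false for every $k\ge2$. The example below is in the spirit of Tuckey's 4-simplices with equal triangle areas (see \cite{brw}).

Take a regular $k$-simplex $C$ centered at $0\in\R^k$, whose $(k-2)$-faces are at distance $1/\sqrt2$ from $0$. Adjoin the two points $(\sqrt{1-u},\pm\sqrt u)$ of an orthogonal plane, where $0<u<1$. In the resulting $(k+2)$-simplex $Q_u$, the only $k$-faces whose volume depends on $u$ are those containing both new points. Their common volume is a constant multiple of $\sigma(u)=\sqrt{u(3-2u)}$. So corresponding $k$-faces of $Q_{5/8}$ and $Q_{7/8}$ have equal volumes.

The exterior angle $\gamma(u)$ at such a face is proportional to the angle between the barycentric gradients of the two omitted vertices. These gradients are $({\bf n}_i,-\kappa,0)$ and $({\bf n}_j,-\kappa,0)$, where ${\bf n}_i,{\bf n}_j$ are those of $C$ and $\kappa=1/((k+1)\sqrt{1-u})$. Hence $\gamma$ is strictly decreasing. Since $\sigma'$ is odd about $3/4$ and positive to the left of it, Proposition \ref{var} gives
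$$V_k(Q_{7/8})-V_k(Q_{5/8})={\rm constant}\cdot\int_{5/8}^{7/8}\gamma(u)\sigma'(u)\,du>0 .$$
\end{remark}

\section{The Case of Equality}
Let $Y$ be non-obtuse with more than $k$ points, and let $V=V_1[Y]<\infty$. Suppose the contraction $\psi$ strictly shortens the distance between $y_0$ and $y_1$. We shall bound (\ref{deriv}) from below, uniformly in $S$. After translations, $y_0=\psi(y_0)=0$.

Extend $y_0,y_1$ to a set $J_0=\{y_0,\ldots,y_k\}$ of distinct points of $Y$. As $A_{J_0}$ is not an isometry, $\rho_{J_0}(1/3)>0$. If $Y=J_0$, this already gives strict inequality, so assume there are further points. By continuity and the monotonicity of (\ref{rho}), there are $r,c>0$ with the following properties: the open balls $U_i$ of radius $r$ about the $y_i$ are disjoint, and $\rho_J(\theta)\ge c$ for $\frac13\le\theta\le\frac23$ whenever $J\subset Y$ consists of one point from each $U_i$.

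Let $S\subset Y$ be a finite set properly containing $J_0$. Then $P_\theta$ is a simplex of dimension greater than $k$. Call its $k$-face $\conv z_\theta(J)$ {\it marked} if $J$ has one point in each $U_i$. We claim that
\begin{equation}\label{marked}
\sum_{F\ {\rm marked}}|F|\gamma_F\ge c'>0,\qquad\tfrac13\le\theta\le\tfrac23,
\end{equation}
with $c'$ independent of $S$ and $\theta$. Given this, (\ref{deriv}) yields $V_k[\psi(S)]\le V_k[S]-cc'/3$. Then (\ref{finite}) gives $V_k[\psi(Y)]<V_k[Y]$, which completes Theorem 2(a). We prove (\ref{marked}) in four steps.

\medskip
{\it Step 1: a Gaussian image.} Let $G$ be a $(k+1)\times N$ matrix of independent standard Gaussian entries. Almost surely the points $Gz_\theta(y)$, $y\in S$, are in general position in $\R^{k+1}$, so each facet of $GP_\theta$ is the image of a $k$-face.

Fix a $k$-face $F$. The matrix $G\Pi_F$ determines the volume $|GF|$ and a unit normal $\nu$ to $GF$, and $\E|GF|=C_k|F|$, where $C_k>0$ depends only on $k$. Given $G\Pi_F$, the vector $G^*\nu$ is standard Gaussian in the subspace orthogonal to $F$. Now $GF$ is a facet exactly when one of $\pm G^*\nu$ lies in $N(F,P_\theta)$, and this has conditional probability $2\gamma_F$. Let $\Sigma$ be the total area of those facets of $GP_\theta$ that are images of marked faces. Then
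\begin{equation}\label{area}
\E\Sigma=2C_k\sum_{F\ {\rm marked}}|F|\gamma_F .
\end{equation}

{\it Step 2: bump functions.} Fix $i$. Since $Y$ is totally bounded, $Y\setminus U_i$ contains a finite $(r/2)$-net $\{s_j\}$. Put
$$b_i(y)=\sum_j\ip{s_j-y_i}{y-y_i},\qquad a_i=\max(0,\,1-2b_i/r^2).$$
For $y\in Y$ every term of the sum is non-negative, because $Y$ has no obtuse triangle. If $y\notin U_i$, then $\|y-s_j\|\le r/2$ for some $j$, and that term is at least $\|s_j-y_i\|(\|s_j-y_i\|-r/2)\ge r^2/2$. So $a_i(y_i)=1$, and $a_i=0$ on $Y\setminus U_i$. By Proposition \ref{markov}, $L:=\max_i\|a_i\|_Y<\infty$.

Write $a=(a_0,\ldots,a_k)$. Since $1-\theta\ge\frac13$, there is a $(k+1)\times N$ matrix $M$ with
$$a(y)=a(0)+Mz_\theta(y)\quad(y\in S),\qquad\tr(M^*M)\le3(k+1)L^2 .$$

{\it Step 3: a shift.} Let $\delta>0$ be a small number, to be chosen depending only on $k$, and put $R=2(k+1)V/\delta$. We have $0\in P_\theta$, and $V_1(P_\theta)\le V$ by (\ref{deriv}) with $k=1$. So Sudakov's formula gives
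$$\E\max_{y\in S}\|Gz_\theta(y)\|_\infty\le(k+1)V .$$
Let ${\cal A}$ be the set of matrices for which this maximum is at most $R\delta$. By Markov's inequality, ${\bf P}(G\in{\cal A})\ge\frac12$. The formula for a shifted Gaussian density and the Cauchy--Schwarz inequality then give
$${\bf P}(G-RM\in{\cal A})\ \ge\ {\bf P}(G\in{\cal A})^2e^{-R^2\tr(M^*M)}\ \ge\ \tfrac14e^{-3(k+1)R^2L^2}=:p_0 .$$

{\it Step 4: the marked facets.} Suppose $G-RM\in{\cal A}$. Then the points $q(y)=a(0)+R^{-1}Gz_\theta(y)$ satisfy $\|q(y)-a(y)\|_\infty\le\delta$ for $y\in S$. In particular, $q(y_0),\ldots,q(y_k)$ are within $\delta$ of the standard basis vectors. Let $Q=\conv q(S)$, and let $\Delta\subset Q$ consist of the convex combinations of $q(y_0),\ldots,q(y_k)$ with all weights at least $1/(2k+2)$.

For $\delta$ small enough, all coordinates exceed $\delta$ on $\Delta$, and the orthogonal projection of $\Delta$ along $(1,\ldots,1)$ has $k$-volume at least some $c_k>0$. Move each point of $\Delta$ in the direction $(1,\ldots,1)$ until it reaches $\partial Q$. This shows that the part of $\partial Q$ on which all coordinates exceed $\delta$ has area at least $c_k$.

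A facet meeting this part has, for each $i$, a vertex $q(y)$ whose $i$-th coordinate exceeds $\delta$. For that vertex $a_i(y)>0$, so $y\in U_i$. The facet has only $k+1$ vertices, and so it comes from a marked face. Hence $\E\Sigma\ge p_0c_kR^k$. Together with (\ref{area}), this proves (\ref{marked}). \done

\section{The Converse}
The idea behind Theorem 2(b) is that, when $m_k$ is small, a typical $k$-face is almost parallel to any given chord. For a polytope $P$ with $V_k(P)>0$, let $\E_F$ denote the average over its $k$-faces with weights $|F|\gamma_F/V_k(P)$.

\begin{proposition}\label{stretch}
Let $u$ be a unit vector, and let $D_sz=z+(s-1)\ip zu\,u$.

{\rm(a)} The derivative of $\log V_k(D_sP)$ at $s=1$ is $\E_F\|\Pi_Fu\|^2$. Moreover, $V_k(D_sP)\ge sV_k(P)$ for $0<s\le1$.

{\rm(b)} If $P$ contains a segment $I$ of length $\ell>0$ parallel to $u$, then
$$\E_F\|u-\Pi_Fu\|^2\le m_k(P)/\ell .$$
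\end{proposition}

\pf The formula in (a) is a case of Proposition \ref{var}. Applied to $D_sP$, it gives $s\frac d{ds}\log V_k(D_sP)\le1$, and the inequality follows on integrating.

For (b), put $\Phi(s)=V_k(D_sP)$. When points move at constant speeds parallel to a fixed line, the intrinsic volumes of their convex hull are convex functions of time \cite{she}. So $\Phi'(1)\ge\Phi(1)-\Phi(0)$, that is,
$$\E_F\|u-\Pi_Fu\|^2=1-\Phi'(1)/\Phi(1)\le\Phi(0)/\Phi(1).$$
Now $D_0P$ is the projection of $P$ along $u$, and the standard formula for adding a segment reads $V_{k+1}(P+tI)=V_{k+1}(P)+t\ell\,\Phi(0)$ for $t\ge0$. Since $P+tI\subset(1+t)P$, letting $t\downarrow0$ gives $\ell\,\Phi(0)\le(k+1)V_{k+1}(P)$. \done

\noindent{\bf Proof of Theorem 2(b).} By Proposition \ref{markov}, there are a unit vector $h$ and a 1-Lipschitz $\varphi$ such that $g=\varphi(\ip h\cdot)$ has $\|g\|_Y>1$. By the Hahn--Banach theorem, there are then a finite $S_0\subset Y$ and real weights $\mu_y$, $y\in S_0$, with sum zero, such that
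$$b:=\sum\mu_y\,g(y)>\|v\|,\qquad\mbox{where }v:=\sum\mu_y\,y .$$
Normalize so that $\sum|\mu_y|=2$. Choose $a>1$ with $b\ge a\|v\|$, and then $0<\lambda<1$ with $(1-\lambda^2)(1+a^2\lambda^2)>1$. Define $\psi:Y\to H\oplus\R\cong H$ by
$$\psi(y)=\Big(y+\big(\sqrt{1-\lambda^2}-1\big)\ip hy\,h,\ \lambda g(y)\Big).$$
This is a contraction, because
$$\|\psi(y)-\psi(y')\|^2=\|y-y'\|^2-\lambda^2\ip h{y-y'}^2+\lambda^2\big(g(y)-g(y')\big)^2 .$$

Let $S\supset S_0$ be a finite subset of $Y$ with $V_k[S]>0$. For $0\le s\le1$, put $Q_s=\conv\{(y,sg(y)):y\in S\}$. This polytope lies in the product of $\conv S$ and an interval of length $D={\rm diam}\,Y$. So by (\ref{mk}),
$$m_k(Q_s)\le\eps_k:=\Big((k+1)!\,\big(V_{k+1}[Y]+D\,V_k[Y]\big)\Big)^{1/(k+1)}.$$
Since $k!\,V_k[Y]=m_0[Y]\cdots m_{k-1}[Y]$ and $m_k[Y]\to0$, we have $\eps_k\to0$.

The positive and negative parts of $\mu$ are probability vectors. So for $s>0$ the vector $(v,sb)$ is a difference of two points of $Q_s$, and its length is at least $sb$. Let $u$ be its direction, and let $e=(0,1)$. For every $k$-face $F$ of $Q_s$,
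$$\frac{as}{\sqrt{1+a^2s^2}}\le\ip ue\le\|\Pi_Fe\|+\|u-\Pi_Fu\| .$$
Minkowski's inequality and Proposition \ref{stretch} now give
$$s\frac d{ds}\log V_k(Q_s)=\E_F\|\Pi_Fe\|^2\ge\left(\frac{as}{\sqrt{1+a^2s^2}}-\sqrt{\frac{\eps_k}{sb}}\right)_+^2=:\eta_k(s).$$
Also, $\conv\psi(S)$ is obtained from $Q_\lambda$ by shrinking the direction $(h,0)$ by the factor $\sqrt{1-\lambda^2}$. We integrate in $s$, apply Proposition \ref{stretch}(a), and take the supremum over $S$:
\begin{equation}\label{gain}
V_k[\psi(Y)]\ge\sqrt{1-\lambda^2}\,\exp\left(\int_0^\lambda\eta_k(s)\frac{ds}s\right)V_k[Y].
\end{equation}
As $\eps_k\to0$, the integral tends to $\frac12\log(1+a^2\lambda^2)$ by dominated convergence. By the choice of $\lambda$, the factor in (\ref{gain}) exceeds $1$ for all large $k$. This settles the infinite-dimensional case, where every $V_k[Y]$ is positive.

Suppose finally that $Y$ has finite affine dimension $d$. If $g$ is not affine on $Y$, then $\psi(Y)$ has dimension $d+1$, and $V_{d+1}[\psi(Y)]>0=V_{d+1}[Y]$. If $g$ is affine on $Y$, then $m_d(Q_s)=0$. So (\ref{gain}) holds for $k=d$ with $0$ in place of $\eps_d$, and again the factor exceeds $1$. \done

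\section{Proof of Theorem 1 and a Conjecture}
Let $Y=\{B(t):0\le t\le1\}$. For $h\in L_2[0,1]$ we have $f(t):=\ip h{B(t)}=\int_0^th$. If $\varphi$ is 1-Lipschitz, then $\varphi\circ f$ is absolutely continuous, with derivative $\tilde h$ satisfying $|\tilde h|\le|h|$ almost everywhere. Thus $\varphi(f(t))=\varphi(0)+\ip{\tilde h}{B(t)}$ with $\|\tilde h\|\le\|h\|$, and $Y$ is non-obtuse by Proposition \ref{markov}. The hypothesis of Theorem 1 says that $B(t)\mapsto x(t)$ is a contraction. Theorem 1 now follows from Theorem 2(a) and (\ref{GV}). \done

Other known formulas become sharp inequalities in the same way. If $\|x_i-x_j\|^2\le|i-j|$ for $0\le i,j\le n$, then for $1\le k\le n$
$$V_k[\{x_0,\ldots,x_n\}]\le\frac1{k!}\sum_{l_i\ge1,\ l_1+\cdots+l_k\le n}\frac1{\sqrt{l_1\cdots l_k}}\,,$$
since the right side is the value for the orthoscheme \cite[Theorem 2]{gv}. Likewise, a closed curve with $\|x(t)-x(s)\|^2\le|t-s|(1-|t-s|)$ has $V_k\le\omega_{k+1}/(2\cdot k!)$, which is Gao's value for the bridge $B(t)-tB(1)$ \cite{gao}. The bridge is non-obtuse by the argument above, because composing with $\varphi$ preserves the condition $f(0)=f(1)$. In both cases equality forces equality in all the distance bounds.

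\begin{remark}
The parametrization can be removed from Theorem 1. For any path $x:[0,1]\to H$, let $\tau(t)$ be the supremum of $\sum\|x(t_i)-x(t_{i-1})\|^2$ over partitions of $[0,t]$, and suppose that the 2-variation $v=\sqrt{\tau(1)}$ is positive and finite. Then $\|x(t)-x(s)\|^2\le\tau(t)-\tau(s)$ for $s<t$, so $vB(\tau(t)/v^2)\mapsto x(t)$ is a well-defined contraction. By Theorem 2(a) and (\ref{mk}), the closed convex hull $K$ of the path satisfies
$$V_k(K)\le v^k\,\frac{\omega_k}{k!},\qquad m_k(K)\le v\,\omega_{k+1}^{1/(k+1)}\le v\sqrt{\frac{2\pi e}{k+1}}\,.$$
Gao and Vitale conjectured that $m_k\to0$ always implies $m_k={\rm O}(k^{-1/2})$. This was disproved in \cite{dgz}, but the rate does hold, with the constant shown, for hulls of paths of finite 2-variation.
\end{remark}

\noindent{\bf Proof of Corollary 1.} The case $\alpha=\frac12$ is Theorem 1. For $\alpha<\frac12$, consider the continuous functions on $\R$, modulo constants, with
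$$\|f\|^2=\int\!\!\int\frac{(f(u)-f(v))^2}{|u-v|^{2+2\alpha}}\,du\,dv<\infty .$$
They include the smooth functions of compact support. By the Garsia--Rodemich--Rumsey inequality \cite{grr}, they satisfy $|f(t)-f(s)|\le C\|f\|\,|t-s|^\alpha$. With Fatou's lemma, this shows that they form a Hilbert space, in which $f(t)-f(0)=\ip f{y_t}$ for certain vectors $y_t$.

The norm is translation invariant, and $\|f(r\,\cdot)\|=r^\alpha\|f\|$. Hence $\|y_t-y_s\|=C'|t-s|^\alpha$ with $C'>0$, so $\{y_t:0\le t\le1\}$ is similar to the range of $B_\alpha$. Plainly $\|\varphi\circ f\|\le\|f\|$ for 1-Lipschitz $\varphi$, so this set is non-obtuse. (This property of fractional Brownian motion is known in another form \cite{eis}.) Also $V_1<\infty$, since fractional Brownian motion has bounded paths. Theorem 2(a) now applies.

For $\alpha>\frac12$, the triangle $B_\alpha(0),B_\alpha(\frac12),B_\alpha(1)$ is obtuse. The curve is infinite-dimensional, since fractional Brownian motion has non-degenerate finite-dimensional distributions. Its 2-variation is $1$, so $V_1<\infty$ and $m_k\to0$ by the last remark. Theorem 2(b) now applies. \done

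For $\alpha>\frac12$ and $k\ge2$ we have not determined the largest value of $V_k$, and our argument excludes $B_\alpha$ as a maximizer only when $k$ is large. We expect that the Sudakov--Fernique case $k=1$ is the only exception:

\bigskip
\noindent{\bf Conjecture} {\it Let $\frac12<\alpha<1$ and $k\ge2$. Then some curve with $\|x(t)-x(s)\|\le|t-s|^\alpha$ has a closed convex hull with larger $V_k$ than that of $B_\alpha$.}

\end{document}
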